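\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem*{defin}{Definition}
\newtheorem*{notat}{Notation}

\numberwithin{equation}{section}

\newcommand{\T}{^{\rm T}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Order 15 without a computer search]{The maximal
$\{-1,1\}$-determinant of order~$15$ without a computer search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orrick proved, by an exhaustive computer search for Gram matrices, that the
largest determinant of a $15\times15$ matrix with entries $\pm1$ is
$25515\cdot2^{14}$, and that the extremal matrix is unique up to equivalence.
We give a proof of both statements that can be checked by hand. To a Gram
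matrix we attach a graph and a number, the loss, which adds over components and
cannot decrease as a connected subgraph grows from an edge. A large determinant
forces a small loss, and hence components with at most six vertices. Passing
eigenvectors between the Gram matrices of the rows and of the columns then
severely restricts repeated components. Of the few graphs that remain, only one
has a square determinant.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Hadamard~\cite{had} asked how large the determinant of an $n\times n$ matrix
with entries $\pm1$ can be, and proved the upper bound $n^{n/2}$. For odd $n$
this was lowered by Barba~\cite{bar}, and for $n\equiv3\bmod4$ it was lowered
again by Ehlich~\cite{ehlb}; see~\cite{survey} for an account of these results.
Subtracting one row from the others shows that the determinant is a multiple of
$2^{n-1}$. When $n=15$, Ehlich's bound says that the quotient is at most
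$26284$. Smith~\cite{Sm} and Cohn~\cite{Co1,Co2} found a matrix with quotient
$25515$ and conjectured it to be the best. Orrick~\cite{Or} proved their
conjecture, together with a uniqueness statement.

\begin{theo}[Orrick]\label{main}
Every $15\times15$ matrix $R$ with entries $\pm1$ satisfies
\[
|\det R|\le25515\cdot2^{14}.
\]
Equality is attained, and the matrix attaining it is unique up to permutations
and negations of rows and columns.
\end{theo}

Orrick's proof extends the method used in orders 17 and 21 in~\cite{MK,CKM}. A
backtracking program, which ran for about seven hours, finds four candidates for
$RR\T$, and each is then tested for a decomposition. Brent, Orrick, Osborn and
Zimmermann~\cite{BOOZ} improved both steps and settled orders 19 and 37, again
by computer. We know of no earlier proof of Theorem~\ref{main} that avoids a
machine search.

The proof below is self-contained and needs no search program. Its numerical
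input consists of three tables and a few constants, all of which can be verified
with a pocket calculator. The main step is Lemma~\ref{growth}, an estimate for
the effect of adding one row and column to a Gram matrix. It lets us discard
every Gram matrix that contains one of a few small configurations, whatever the
rest of the matrix may be. Section~\ref{sect:list} uses this to determine the
possible components. Section~\ref{sect:decomp} shows that they fit together in
only one way and recovers the matrix. We do not treat the other orders
considered in~\cite{Or}.

Several ingredients come from earlier work. The normalization in
Section~\ref{sect:props} is Ehlich's~\cite{ehla}, and Section~\ref{sect:bound}
may be read as a stability version of his theorem~\cite{ehlb} that block
matrices maximize the determinant. Bounding a determinant from a principal
sub-matrix is the basis of~\cite{MK}. The relation $(RR\T)R=R(R\T R)$ is used
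in~\cite{Or,BOOZ}. Arithmetic obstructions attached to repeated blocks go back
to Bose and Connor~\cite{BC}, and Tamura~\cite{Ta} applied such obstructions to
Ehlich's block matrices; Lemma~\ref{repeat} is an elementary relative of these.
Dong~\cite{Do} combines componentwise bounds with spectral comparisons in a
computer-assisted solution of the analogous problem over the cube roots of
unity. Finally, the block description of the extremal matrix, and the plan of
recovering it from partial row sums, are taken from~\cite{Or}.

\section{Some properties of matrices}\label{sect:props}

Throughout, $R$ is a $15\times15$ matrix with entries $\pm1$ and
\[
|\det R|=2^{14}d,\qquad d\ge25515.
\]
Thus $d$ is an integer. We write $\one$ for an all-ones vector and $J$ for an
all-ones matrix. Logarithms are natural.

\subsection{Normalization}
Negate rows until the product of the entries in each row is $1$. The number of
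columns with product $-1$ is then even, so negating these columns leaves the row
products unchanged. Now any two rows, and any two columns, differ in an even
number of places. Their inner product is therefore $3$ modulo $4$.

\subsection{Gram matrices and their graphs}
After this normalization,
\begin{equation}\label{gram}
RR\T=4G-J,\qquad R\T R=4G'-J,
\end{equation}
where $G$ and $G'$ are positive definite integer matrices whose diagonal entries
are $4$. Taking determinants gives
\begin{equation}\label{dsq}
d^2=(4-\one\T G^{-1}\one)\det G.
\end{equation}

\begin{defin}
The \emph{row graph} $\Gamma$ has vertices $1,\dots,15$, with distinct $i$ and
$j$ adjacent when $G_{ij}\ne0$. The \emph{column graph} $\Gamma'$ is obtained
from $G'$ in the same way.
\end{defin}

Transposing $R$ exchanges the two graphs, so whatever we prove about $\Gamma$
holds for $\Gamma'$ as well. We identify a set $S$ of vertices with the subgraph
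it induces, and write $G_S$ for the corresponding principal sub-matrix. The
complete graph, or \emph{clique}, on $m$ vertices is $K_m$, and $+$ denotes
disjoint union. Our aim is to show that $\Gamma=\Gamma'=3K_4+K_3$.

\section{Bounding candidate Gram matrices}\label{sect:bound}

\subsection{The loss}
Let $G_S^+$ be the matrix obtained from $G_S$ by replacing its negative entries
with zeros. Put
\[
\Delta(S)=\det G_S,\qquad
\sigma(S)=\max_{x\ge0}\,\bigl(2\cdot\one\T x-x\T G_S^+x\bigr),
\]
where $x\ge0$ is meant entrywise. Since $x\T G_S^+x\ge x\T G_Sx$ for $x\ge0$, we
have $\sigma(S)\le\one\T G_S^{-1}\one$. If $G_S$ and $G_S^{-1}\one$ have no
negative entries, then equality holds and the maximum is attained at
$x=G_S^{-1}\one$. For instance, a clique whose off-diagonal entries are all $1$
has
\begin{equation}\label{clique}
\Delta(K_m)=3^{m-1}(m+3),\qquad \sigma(K_m)=\frac m{m+3}.
\end{equation}

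\begin{defin}
The \emph{loss} of $S$ is
\[
\ell(S)=\alpha|S|-\log\Delta(S)+\mu\,\sigma(S),
\]
where
\[
\mu=15\log\tfrac53-10\log2=0.7309125\ldots,\quad
\alpha=\tfrac13\log54-\tfrac16\mu=1.2078425\ldots.
\]
\end{defin}

The constants are chosen to make $\ell(K_2)=\ell(K_3)=0$. Both $\sigma$ and
$\ell$ add over connected components. So does the following variant, which we
need once:
\[
\ell^*(S)=\ell(S)+\bigl(\tfrac45-\mu\bigr)\bigl(\sigma(S)-\tfrac16|S|\bigr).
\]

\begin{lem}\label{budget}
Put $\eps=0.06071$. Then
\[
\ell(\Gamma)+2\log(d/25515)<\eps\qquad\text{and}\qquad\ell^*(\Gamma)<0.075.
\]
\end{lem}

\begin{proof}
For $t,\lambda>0$ we have $\log t\le\lambda t-1-\log\lambda$. Taking
$t=4-\sigma(\Gamma)$ and using~\eqref{dsq}, we get
\[
\ell(\Gamma)+(\lambda-\mu)\sigma(\Gamma)+2\log d\le15\alpha+4\lambda-1-\log\lambda.
\]
The choice $\lambda=\mu$ gives the first claim with the constant
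$0.060706\ldots$. The choice $\lambda=4/5$ gives the second with the constant
$0.0740\ldots$.
\end{proof}

\subsection{Adding a vertex}
For $\delta>0$ and $0\le\xi\le1$, define
\[
F(\delta,\xi)=\alpha-\log\delta+\mu\,\frac{(1-\xi)^2}{4-\xi},\qquad
f(\xi)=F(4-\xi,\xi).
\]
The function $F$ decreases in each variable. The function $f$ is convex, with
$f(1/4)=-0.00427\ldots$ and $f'(1/4)=0.00353\ldots$. Hence $f>-0.0052$ on
$[0,1]$, and $f$ increases on $[1/4,1]$. We also have $f(2/5)=0$ and
$f(1/2)>0.007$.

\begin{lem}\label{growth}
Let $x$ attain the maximum defining $\sigma(S)$, and let $v\notin S$. Put
\begin{gather*}
\iota=\ell(S\cup\{v\})-\ell(S),\qquad \delta=\Delta(S\cup\{v\})/\Delta(S),\\
N=\{i\in S:G_{iv}=1\},\qquad \xi=\sum_{i\in N}x_i.
\end{gather*}
Then either $\iota>0.1$, or else
\[
\xi\le1,\qquad\delta\le4-\xi,\qquad\iota\ge F(\delta,\xi)\ge f(\xi).
\]
\end{lem}

\begin{proof}
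Let $b=(G_{iv})_{i\in S}$. As a Schur complement,
\begin{equation}\label{schur}
\delta=\min_w\,(4-2b\T w+w\T G_Sw).
\end{equation}
Clearly $\sigma(S\cup\{v\})\ge\sigma(S)$, so $\delta\le3$ implies
$\iota\ge\alpha-\log3>0.1$. Assume then that $\delta>3$. Taking $w$ supported on
one vertex shows that $|b_i|\le1$ for all $i$.

The maximality of $x$ gives $(G_S^+x)_i=1$ whenever $x_i>0$. Let $y$ agree with
$x$ on $N$ and vanish elsewhere. Then
\[
y\T G_Sy\le y\T G_S^+y\le y\T G_S^+x=\xi.
\]
Putting $w=y$ in~\eqref{schur} gives $\delta\le4-\xi$, and so $\xi<1$. For
$0\le t\le1$, the vector equal to $x-ty$ on $S$ and to $t$ at $v$ is
nonnegative. Using it in the definition of $\sigma$, we find
\begin{align*}
\sigma(S\cup\{v\})&\ge\sigma(S)+2t(1-\xi)-t^2(4-2\xi+y\T G_S^+y)\\
&\ge\sigma(S)+2t(1-\xi)-t^2(4-\xi).
\end{align*}
The choice $t=(1-\xi)/(4-\xi)$ gives $\iota\ge F(\delta,\xi)$.
\end{proof}

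In applying the lemma we shall only need lower bounds on $\iota$ that are
smaller than $0.1$. We may therefore always assume its second alternative.

\begin{coro}\label{mono}
The off-diagonal entries of $G$ are $0$ or $1$. Every component of $\Gamma$ has
nonnegative loss, and every connected induced subgraph has loss less than
$\eps$. Moreover, $d<27000$.
\end{coro}

\begin{proof}
Positive definiteness gives $|G_{ij}|\le3$ for $i\ne j$. If $|G_{ij}|\ge2$, then
$S=\{i,j\}$ has $\Delta(S)\le12$, and $x=(1/7,1/7)$ shows that
$\sigma(S)\ge2/7$. Thus $\ell(S)>0.139$. Adding the other thirteen vertices one
at a time gives $\ell(\Gamma)>0.139-13\cdot0.0052>\eps$, which is impossible. So
the off-diagonal entries lie in $\{-1,0,1\}$.

Now let $S$ be connected with $|S|\ge2$, and let $v$ have a neighbor in $S$. We
claim that $\iota\ge0$. Restricting $w$ in~\eqref{schur} to an edge of $S$
containing that neighbor gives $\delta\le4-4/15=56/15$. If $\xi\le1/4$, then
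\[
\iota\ge F(56/15,1/4)=0.00017\ldots>0.
\]
If $\xi>1/4$, then $|N|\ge2$, because $(G_S^+x)_i=1$ forces $x_i\le1/4$.
Restricting $w$ to two vertices of $N$ gives $\delta\le18/5$. Hence
$\iota\ge F(18/5,2/5)=f(2/5)=0$ when $\xi\le2/5$, and $\iota\ge f(\xi)\ge0$ when
$\xi\ge2/5$. This proves the claim.

An edge has loss $0$ if its entry is $1$, and loss $\mu/10>\eps$ if its entry is
$-1$. A single vertex has loss $0.00427\ldots$. By the claim, a component has at
least the loss of any connected induced subgraph of it with two or more
vertices. So all components have nonnegative loss. By Lemma~\ref{budget} each
has loss less than $\eps$, and the entry $-1$ cannot occur. The same lemma gives
$d<25515\,e^{\eps/2}<27000$.
\end{proof}

\section{List of possible components}\label{sect:list}

From now on $G-4I$ is the adjacency matrix of $\Gamma$, so $\Delta$, $\sigma$
and $\ell$ depend only on the induced subgraph.

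\begin{notat}
The \emph{clique path} $[a_1,\dots,a_k]$ has disjoint nonempty classes of
vertices $V_1,\dots,V_k$, with $|V_i|=a_i$. Two distinct vertices are adjacent
when they lie in the same class or in consecutive classes. We omit the commas
when the sizes are given explicitly, so that $[111]$ is the path on three
vertices. The \emph{claw} is the star with three leaves. The \emph{bull} is a
triangle with a leaf attached to each of two of its vertices. The \emph{gem} is
$[1111]$ together with a vertex adjacent to all four of its vertices. The cycle
of length $m$ is $C_m$.
\end{notat}

Tables~\ref{allowed} and~\ref{forbidden} list the graphs we need, with losses
rounded down. Each line displays the positive solution of $G_Sx=\one$, so
$\sigma$ is the sum of the entries of $x$. For a clique path we give one entry
per class, and for the other graphs one entry per vertex degree, in increasing
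order of degree.

The determinant of a clique path on $m$ vertices is easy to find. Vectors with
sum zero on every class are eigenvectors with eigenvalue $3$, and the action on
vectors constant on every class is tridiagonal. Hence $\Delta=3^{m-k}h_k$, where
\begin{equation}\label{cont}
h_0=1,\quad h_1=a_1+3,\quad h_j=(a_j+3)h_{j-1}-a_ja_{j-1}h_{j-2}.
\end{equation}

\begin{table}[ht]
\[
\begin{array}{l|r|l|c|c}
\text{graph}&\Delta&x&\sigma&\ell\\\hline
K_1&4&1/4&1/4&0.00427\\
K_2&15&1/5&2/5&0\\
K_3&54&1/6&1/2&0\\
K_4&189&1/7&4/7&0.00728\\
K_5&648&1/8&5/8&0.02214\\
K_6&2187&1/9&2/3&0.04404\\\hline
{[111]}&56&(3,2,3)/14&4/7&0.01584\\\hline
{[1111]}&209&(4,3,3,4)/19&14/19&0.02760\\
{[211]}&201&(12,7,15)/67&46/67&0.02988\\
{[121]}&192&(3,2,3)/16&5/8&0.03069\\
\text{claw}&208&(3,1)/13&10/13&0.05607\\\hline
{[2111]}&750&(22,15,21,26)/125&106/125&0.03895\\
{[11111]}&780&(11,8,9,8,11)/52&47/52&0.04055\\
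{[311]}&702&(2,1,3)/13&10/13&0.04751\\
{[131]}&648&(3,2,3)/18&2/3&0.05259\\
{[212]}&720&(3,1,3)/16&13/16&0.05382\\
{[1211]}&714&(43,33,30,52)/238&191/238&0.05490\\
\text{bull}&748&(15,13,8)/68&59/68&0.05598\\\hline
{[2112]}&2691&(4,3,3,4)/23&22/23&0.04852\\
{[21111]}&2799&(55,36,57,47,66)/311&316/311&0.05270\\
{[111111]}&2911&(15,11,12,12,11,15)/71&76/71&0.05318\\
{[3111]}&2619&(44,27,51,60)/291&90/97&0.05467
\end{array}
\]
\caption{The possible components.}\label{allowed}
\end{table}

\begin{table}[ht]
\[
\begin{array}{l|r|l|c|c}
\text{graph}&\Delta&x&\sigma&\ell\\\hline
C_4&192&1/6&2/3&0.06115\\
C_5&726&1/6&5/6&0.06075\\
C_6&2700&1/6&1&0.07696\\
C_7&10086&1/6&7/6&0.08872\\
\text{gem}&682&(12,9,5)/62&47/62&0.06826\\
K_7&7290&1/10&7/10&0.07227\\\hline
{[221]}&666&(12,7,15)/74&53/74&0.06141\\
{[411]}&2403&(12,5,21)/89&74/89&0.07030\\
{[141]}&2160&(3,2,3)/20&7/10&0.08083\\
{[312]}&2511&(5,1,6)/31&28/31&0.07879\\\hline
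{[3112]}&9396&(13,9,12,15)/87&30/29&0.06297\\
{[31111]}&9774&(55,32,69,54,77)/362&397/362&0.06899\\
{[21112]}&10044&(11,7,12,7,11)/62&35/31&0.06539\\
{[211111]}&10446&(615,407,624,579,542,735)/3482&4117/3482&0.06513\\
{[1111111]}&10864&(41,30,33,32,33,30,41)/194&120/97&0.06590
\end{array}
\]
\caption{Graphs with loss greater than $\eps=0.06071$.}\label{forbidden}
\end{table}

By Corollary~\ref{mono}, no graph in Table~\ref{forbidden} is an induced
subgraph of $\Gamma$. In particular $\Gamma$ has no induced cycle of length four
or more, since a cycle of length at least eight contains $[1111111]$.

\begin{lem}\label{whole}
An induced claw, bull or $[1211]$ in $\Gamma$ is an entire component.
\end{lem}

\begin{proof}
Let $S$ be such a subgraph, and suppose that $v\notin S$ has a neighbor in $S$.
We apply Lemma~\ref{growth}, reading $x$ from Table~\ref{allowed}.

If $|N|=1$, then $\delta\le56/15$ as before. For the claw, $\xi\le3/13$ and
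$\iota\ge F(56/15,3/13)>0.005$. For the other two graphs, $\xi\le2/9$ and
$\iota\ge F(56/15,2/9)>0.007$. If $N$ is an edge, then $\xi\le0.35$ and
$\iota\ge F(18/5,0.35)>0.011$. Otherwise $N$ contains two non-adjacent vertices
or a triangle, and~\eqref{schur} gives $\delta\le7/2$. Then
$\iota\ge F(7/2,1/2)=f(1/2)$ if $\xi\le1/2$, and $\iota\ge f(\xi)\ge f(1/2)$ if
$\xi\ge1/2$. So in this case $\iota>0.007$.

In every case $\ell(S)+\iota>\eps$, contrary to Corollary~\ref{mono}.
\end{proof}

The next lemma is of a familiar kind in graph theory, and we claim no novelty
for it.

\begin{lem}\label{path}
A connected graph with no induced claw, bull, gem, or cycle of length at least
four is a clique or a clique path with at least three classes.
\end{lem}

\begin{proof}
Use induction, deleting a vertex $v$ whose removal leaves the graph connected.
If what remains is a clique, then the graph is a clique or has the form
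$[a,b,1]$. Otherwise what remains has classes $V_1,\dots,V_k$ with $k\ge3$.

Choose a vertex $v_i$ in each $V_i$, and let $Z$ be the set of $i$ for which
$v_i$ is adjacent to $v$. Because there is no induced cycle of length at least
four, $Z$ is an interval. Because there is no gem, $|Z|\le3$. Because there is
no claw or bull, $Z$ contains $1$ or $k$ when $|Z|$ is $1$ or $2$.

Suppose that $v$ is adjacent to some, but not all, vertices of a class. Changing
the representative of that class changes $Z$ by one element. Up to reversal of
the path, the change is from $\emptyset$ to $\{1\}$, from $\{1\}$ to $\{1,2\}$,
or from $\{1,2\}$ to $\{1,2,3\}$. Consider $v$, the two representatives of the
class in question, and the other two of $v_1,v_2,v_3$. These five vertices
induce a bull in the first case and a gem in the other two.

Thus the neighborhood of $v$ is a union of classes. If it is one class, then $v$
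forms a new end class. If it is two or three classes, then $v$ joins an existing
class.
\end{proof}

\begin{theo}\label{components}
Every component of $\Gamma$ appears in Table~\ref{allowed}.
\end{theo}

\begin{proof}
By Lemmas~\ref{whole} and~\ref{path}, and the exclusion of $K_7$, we need only
consider a clique path $[a_1,\dots,a_k]$ with $k\ge3$ that does not contain
$[1211]$. We may assume $a_1\ge a_k$.

If $k=3$, the exclusion of $[221]$, $[411]$, $[141]$ and $[312]$ leaves $[111]$,
$[211]$, $[311]$, $[212]$, $[121]$ and $[131]$. If $k\ge4$, then all interior
classes are single vertices, since there is no $[1211]$. Also $a_1\le3$, since
there is no $[411]$. The last five lines of Table~\ref{forbidden} now leave
$[1111]$, $[2111]$, $[3111]$, $[2112]$, $[11111]$, $[21111]$ and $[111111]$.
\end{proof}

Since every vector $x$ in Table~\ref{allowed} is positive, \eqref{dsq} becomes
\begin{equation}\label{product}
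d^2=\Bigl(4-\sum_X\sigma(X)\Bigr)\prod_X\Delta(X),
\end{equation}
where $X$ runs over the components of $\Gamma$. Each product
$\Delta(X)\sigma(X)$ is an integer.

\section{Decomposability of candidate Gram matrices}\label{sect:decomp}

\subsection{General considerations}
We now compare the two graphs. Suppose that $G'u=\theta u$ and $\one\T u=0$. Then
$R\T Ru=4\theta u$. Hence $z=\frac12Ru$ satisfies $RR\T z=4\theta z$, and
\begin{equation}\label{transfer}
Gz=\theta z+\kappa\one,\qquad \kappa=\tfrac14\one\T z,\qquad z\T z=\theta\,u\T u.
\end{equation}
If $u$ has integer entries, then so has $z$.

By an eigenvalue of a component $X$ we mean an eigenvalue of $G_X$. An integer
eigenvalue of $X$ must divide $\Delta(X)$. The clique $K_m$ has no eigenvalues
other than $3$ and $m+3$, and the eigenvectors for $m+3$ are constant. Let $n_m$
and $n'_m$ be the numbers of components $K_m$ in $\Gamma$ and in $\Gamma'$.

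\subsection{Repeated neighborhoods}

\begin{lem}\label{twins}
In neither graph do two non-adjacent vertices have the same neighbors. In
particular $n_1\le1$, and no component is a claw or has the form $[1,b,1]$.
\end{lem}

\begin{proof}
By symmetry we may suppose that $\Gamma'$ has two such vertices. Let $u$ be the
difference of their coordinate vectors, so that $\theta=4$. The vector $z$ has
entries in $\{-1,0,1\}$, and by~\eqref{transfer} exactly eight are nonzero. The
entries of $z$ at the neighbors of any vertex of $\Gamma$ add up to $\kappa$.
Changing the sign of $u$ if necessary, we have $\kappa\in\{0,1,2\}$.

Suppose that $\kappa>0$. Then $z$ has $4+2\kappa$ positive entries. Every vertex
has at least $\kappa$ neighbors where $z$ is positive, so every component
contains at least $\kappa+1$ positive entries. There are therefore at most three
components. Their sizes must be $(5,5,5)$, $(6,5,4)$ or $(6,6,3)$. In each case
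Table~\ref{allowed} gives $\ell(\Gamma)>0.066$, a contradiction.

Suppose that $\kappa=0$. Then $z$ vanishes on every component that does not have
the eigenvalue $4$. Such an eigenvalue requires $K_1$ or a non-complete graph
with $4\mid\Delta$. For each of these we bound the number of nonzero entries of
$z$, and compute $\ell^*$ from Table~\ref{allowed}:
\[
\begin{array}{l|cccc}
\text{component}&K_1&[1,b,1]&[11111]&\text{claw},\ [212],\ \text{bull}\\\hline
\text{nonzero entries at most}&1&2&3&5\\
\ell^*\text{ greater than}&0.01&0.02&0.04&0.05
\end{array}
\]
Here we used that an eigenvector for $4$ vanishes on the middle class of
$[1,b,1]$, and is a multiple of $(1,0,-1,0,1)$ on $[11111]$.

The remaining components have $\ell^*\ge0$. For cliques this follows directly
from the table. For the others it follows from $\sigma(X)-|X|/6\ge-1/6$ and
$\ell(X)>0.015$. So each nonzero entry of $z$ accounts for at least $0.01$, and
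$\ell^*(\Gamma)\ge0.08$. This contradicts Lemma~\ref{budget}.
\end{proof}

\subsection{Repeated cliques}

\begin{lem}\label{repeat}
Let $q\in\{2,3\}$, and suppose that no component of $\Gamma$ other than $K_q$
has the eigenvalue $q+3$. If $n'_q\ge3$, or if $n'_q=2$ and $n_q\ge1$, then
$n_q\ge4$.
\end{lem}

\begin{proof}
Apply~\eqref{transfer}, with $\theta=q+3$, to vectors $u$ of sum zero that are
constant on each component $K_q$ of $\Gamma'$ and vanish elsewhere. They form a
space of dimension $n'_q-1$, on which $\kappa$ is a linear function. If
$n'_q\ge3$, some nonzero $u$ has $\kappa=0$, so $q+3$ is an eigenvalue of $G$.
Under either hypothesis, then, $\Gamma$ has a component $K_q$. Summing the
equation $Gz=\theta z+\kappa\one$ over this component shows that $\kappa=0$ for
every $u$.

Now let $u$ be $1$ on one $K_q$, $-1$ on another, and $0$ elsewhere. Then $z$
takes constant integer values $c_1,\dots,c_{n_q}$ on the components $K_q$ of
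$\Gamma$, and vanishes elsewhere. By~\eqref{transfer},
\begin{equation}\label{cs}
\sum c_i=0,\qquad\sum c_i^2=2(q+3).
\end{equation}
If $n_q\le3$, this expresses $q+3$ in the form $a^2+ab+b^2$ with integers $a$
and $b$. Neither $5$ nor $6$ has that form.
\end{proof}

\begin{lem}\label{triangles}
We have $n_3\le2$ and $n'_3\le2$. If one of these numbers is $2$, the other is
$0$.
\end{lem}

\begin{proof}
After Lemma~\ref{twins}, the non-complete components with $6\mid\Delta$ are
$[2111]$, $[11111]$, $[311]$, $[212]$ and $[1211]$. Replacing $3$ by $-3$
in~\eqref{cont} and in the factor $3^{m-k}$, we find that $\det(G_X-6I)$ is $6$,
$-6$, $54$, $18$ and $24$ respectively. So Lemma~\ref{repeat} applies with $q=3$.

In a solution of~\eqref{cs} with $q=3$, the number of odd $c_i$ is a multiple of
$4$. It is not zero, for then the integers $c_i/2$ would have an even sum and an
odd sum of squares. As $n_3\le5$, exactly four of the $c_i$ are odd.

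Three triangles in $\Gamma'$ would give three such solutions, one of them the
sum of the other two. But two $4$-element subsets of a set with at most five
elements have a symmetric difference of size at most $2$. Hence $n'_3\le2$, and
by symmetry $n_3\le2$. The last statement now follows from Lemma~\ref{repeat}.
\end{proof}

\begin{lem}\label{edges}
We have $n_4\ne2$ and $n_2\le1$, and none of $[2111]$, $[11111]$, $[212]$ is a
component.
\end{lem}

\begin{proof}
Let $p$ be $5$ or $7$. Suppose that $\Gamma$ has $t$ components $K_{p-3}$, where
$1\le t<p$, and that $p\nmid\Delta(X)$ for the other components $X$.
By~\eqref{clique} and~\eqref{product}, the exponent of $p$ in $d^2$ is $t-1$.
So $t$ is odd.

Apart from $K_4$, the only remaining component with $7\mid\Delta$ is $[1211]$,
and $\ell([1211]+2K_4)>\eps$. Hence $n_4\ne2$.

If $n_2\ge5$, then~\eqref{product} shows that $15^5\mid d^2$, and so
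$3375\mid d$. This is impossible, since $7\cdot3375<25515\le d<8\cdot3375$.
Hence $n_2\le4$.

Suppose next that $X$ is a component equal to $[2111]$, $[11111]$ or $[212]$.
The other components have total loss less than $\eps-0.03895<\ell(K_5)$, so they
are cliques with at most four vertices. Thus
\[
n_1+2n_2+3n_3+4n_4=10.
\]
If $n_2>0$, then for each of the three choices of $X$ the exponent of $5$
in~\eqref{product} is $n_2$. So $n_2$ is even, and $n_1+3n_3\equiv2\bmod4$. Since
$n_1\le1$ and $n_3\le2$, this forces $n_1=0$ and $n_3=2$. Two possibilities
remain, and~\eqref{product} gives the following values of $d^2$:
\[
\begin{array}{l|ccc}
X&[2111]&[11111]&[212]\\\hline
X+2K_3+2K_2&810^2\cdot1014&810^2\cdot1011&810^2\cdot999\\
X+K_4+2K_3&2^2\,3^{11}\cdot922&2^2\,3^{11}\cdot925&2^2\,3^{11}\cdot905
\end{array}
\]
None is a square.

Now $K_2$ is the only possible component with $5\mid\Delta$. The first paragraph
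gives $n_2\in\{0,1,3\}$, and likewise $n'_2\in\{0,1,3\}$. Lemma~\ref{repeat}
applies with $q=2$ and excludes $n'_2=3$. By symmetry $n_2\ne3$.
\end{proof}

\subsection{The remaining candidates}

\begin{theo}\label{graph}
We have $\Gamma=\Gamma'=3K_4+K_3$ and $d=25515$.
\end{theo}

\begin{proof}
By Lemma~\ref{triangles} we may assume, after transposing, that $n_3\le1$. Thus
$n_1,n_2,n_3\le1$ and $n_4\in\{0,1,3\}$. If $n_4=3$, the remaining three vertices
form $K_3$ or $K_2+K_1$.

Otherwise the components $K_1,\dots,K_4$ cover at most ten vertices. Call the
other components \emph{large}. Each has four, five or six vertices and loss at
least $0.02214$, so there are one or two of them.

Suppose there is one. Either it has five vertices and is accompanied by
$K_4+K_3+K_2+K_1$, or it has six and is accompanied by $K_4+K_3+K_2$. Its loss is
less than $\eps-0.00728=0.05343$. By Lemmas~\ref{twins} and~\ref{edges}, it is
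$K_5$, $[311]$, $K_6$, $[2112]$, $[21111]$ or $[111111]$.

Suppose there are two. Each has loss less than $\eps-0.02214=0.03857$, so each is
$K_5$, $[1111]$ or $[211]$. They cannot both have four vertices: the other seven
vertices would then include a $K_4$, and the total loss would exceed $0.062$. So
one of them is $K_5$. The small components form $K_3+K_2$ or $K_4+K_1$ if the
other is also $K_5$, and $K_4+K_2$ or $K_3+K_2+K_1$ if it is not.

Table~\ref{final} lists these fourteen graphs with the values given
by~\eqref{product}. Only the first value is a square. So $\Gamma=3K_4+K_3$ and
$d=25515$. Since $n_3=1$, Lemma~\ref{triangles} gives $n'_3\le1$, and the same
argument applies to $\Gamma'$.
\end{proof}

\begin{table}[ht]
\[
\begin{array}{l|l}
\text{graph}&\text{value of~\eqref{product}}\\\hline
3K_4+K_3&3^{12}\cdot35^2=25515^2\\
3K_4+K_2+K_1&3^{10}\cdot7^2\cdot229\\\hline
K_5+K_4+K_3+K_2+K_1&2^3\cdot3^{11}\cdot463\\
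{[311]}+K_4+K_3+K_2+K_1&2^2\cdot3^{10}\cdot41\cdot67\\
K_6+K_4+K_3+K_2&3^{13}\cdot17\cdot23\\
{[2112]}+K_4+K_3+K_2&3^9\cdot13\cdot2531\\
{[21111]}+K_4+K_3+K_2&3^9\cdot19\cdot1733\\
{[111111]}+K_4+K_3+K_2&3^7\cdot41\cdot7247\\\hline
2K_5+K_3+K_2&2^5\cdot3^{12}\cdot37\\
2K_5+K_4+K_1&2^7\cdot3^{14}\\
{[1111]}+K_5+K_4+K_2&3^8\cdot11\cdot8867\\
{[211]}+K_5+K_4+K_2&3^{12}\cdot1193\\
{[1111]}+K_5+K_3+K_2+K_1&2^3\cdot3^9\cdot11\cdot13\cdot29\\
{[211]}+K_5+K_3+K_2+K_1&2^3\cdot3^9\cdot7\cdot19\cdot31
\end{array}
\]
\caption{The graphs left in the proof of Theorem~\ref{graph}.}\label{final}
\end{table}

This proves the inequality in Theorem~\ref{main}.

\subsection{Existence of the decomposition}
Divide the indices into consecutive blocks of sizes $4,4,4,3$. Let $E$ have entry
$3$ where the two indices lie in the same block, and $-1$ elsewhere. The Gram
matrix belonging to $3K_4+K_3$ is $M=12I+E$. With $I$, $J$ and $\one$ of size
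three, put
\begin{gather*}
A=\begin{pmatrix}-1&-\one\T\\-\one&2I-J\end{pmatrix},\qquad
B=\begin{pmatrix}1&-\one\T\\-\one&J-2I\end{pmatrix},\qquad
C=\begin{pmatrix}-1&\one\T\\\one&J\end{pmatrix},\\
D=\begin{pmatrix}-\one\T\\2I-J\end{pmatrix},\qquad
R_0=\begin{pmatrix}A&B&C&D\\C&A&B&D\\B&C&A&D\\D\T&D\T&D\T&J\end{pmatrix}.
\end{gather*}
This is the matrix of Smith and Cohn, in the form given in~\cite{Or}. Direct
multiplication gives
\begin{align*}
A^2+B^2+C^2+DD\T&=12I+3J,&AC+BA+CB+DD\T&=-J,\\
3D\T D+J^2&=12I+3J,&(A+B+C)D+DJ&=-J,
\end{align*}
where $I$ and $J$ now have the appropriate sizes. Thus $R_0R_0\T=M$, and the
first line of Table~\ref{final} gives $|\det R_0|=25515\cdot2^{14}$.

\subsection{Uniqueness of the decomposition}
By Theorem~\ref{graph}, we may permute rows and columns so that $RR\T=R\T R=M$.
Then $R$ commutes with $M$, and we put $T=ER=RE$. The rows of $ER$ within a block
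are equal, and so are the columns of $RE$. Hence $T$ has a constant value
$t_{pq}$ on the intersection of row block $p$ and column block $q$.

Take a row of $R$ in block $p$, and let $s_1,\dots,s_4$ be its sums over the four
column blocks. Then
\begin{equation}\label{tsum}
t_{pq}=4s_q-(s_1+s_2+s_3+s_4).
\end{equation}
It follows that $\sum_qt_{pq}=0$. Since $s_1,s_2,s_3$ are even, the numbers
$t_{p1},t_{p2},t_{p3}$ are congruent modulo $8$. Arrange them in increasing
order, call the two gaps $8a$ and $8b$, and put $m=a^2+ab+b^2$. The diagonal
entries of $TT\T=EME$ are $1303$ in the first three blocks and $975$ in the last.
In block $p$ they also equal $4(t_{p1}^2+t_{p2}^2+t_{p3}^2)+3t_{p4}^2$.
Multiplying by $3$, we get
\[
13\,t_{p4}^2+512\,m=\begin{cases}3909&\text{if }p\le3,\\2925&\text{if }p=4.\end{cases}
\]
All of this holds for columns too.

For $p=4$ we must have $13\mid m$, so $m=0$ and $t_{44}=\pm15$. Negating $R$ if
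necessary, we get $t_{44}=15$ and $t_{4q}=t_{p4}=-5$ for $p,q\le3$. For $p\le3$
the equation now gives $m=7$. Thus $t_{p1},t_{p2},t_{p3}$ have gaps $8$ and $16$
in some order, and sum $5$. They must be $-9,-1,15$ in some order. The same is
true of columns, so after permuting blocks,
\[
(t_{pq})=\begin{pmatrix}-9&-1&15&-5\\15&-9&-1&-5\\-1&15&-9&-5\\-5&-5&-5&15\end{pmatrix}.
\]

By~\eqref{tsum}, a row in the last block has sums $(-4,-4,-4,1)$ or
$(-2,-2,-2,3)$. A row of the first kind would have inner product at least $7$
with the other rows of its block, whereas this inner product is $3$. So all three
are of the second kind.

A row in any other block has sums
\[
(-4,-2,2,-3)\qquad\text{or}\qquad(-2,0,4,-1)
\]
over the column blocks where $t_{pq}=-9,-1,15,-5$ respectively. Call rows of the
first kind \emph{special}, and all other rows of $R$ \emph{ordinary}. Use the
same words for columns. Each of the last three columns has sum $-2$ over each
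block of four rows. So each such block has exactly one special row, which we
place first. We do the same with the columns.

These sums force each $4\times4$ sub-matrix with $t_{pq}=15$ to be $C$, and the
last $3\times3$ sub-matrix to be $J$. They force those with $t_{pq}=-9$ or $-5$
to be $A$, $D$ or $D\T$, except that $2I-J$ is replaced by $2\Pi_{pq}-J$ for some
permutation matrix $\Pi_{pq}$.

Consider the inner product of two special rows, which is $-1$. The column blocks
in which their values of $t$ are $\{-9,15\}$, $\{-9,-1\}$ and $\{-5,-5\}$
contribute $-2$, $2$ and $3$. The remaining block, with values $\{-1,15\}$, must
contribute $-4$. So where $t_{pq}=-1$, the special row is the negative of the
first row of $C$. The sums now force this sub-matrix to be $B$, with $J-2I$
replaced by $J-2\Pi_{pq}$ for a permutation matrix $\Pi_{pq}$.

It remains to remove the permutations. For two distinct row blocks $p,p'$, there
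are exactly two column blocks $q,q'$ in which neither has $t=15$. All inner
products between the ordinary rows of $p$ and those of $p'$ are equal. Therefore
\[
\pm\Pi_{pq}\Pi_{p'q}\T\pm\Pi_{pq'}\Pi_{p'q'}\T
\]
is a multiple of $J$, for the appropriate signs. This $3\times3$ matrix has a
zero entry, so it vanishes, and
\begin{equation}\label{face}
\Pi_{pq}\Pi_{p'q}\T=\Pi_{pq'}\Pi_{p'q'}\T.
\end{equation}
Permute ordinary columns to make $\Pi_{11}=\Pi_{12}=\Pi_{14}=I$. Then permute
ordinary rows to make $\Pi_{22}=\Pi_{31}=\Pi_{41}=I$, and the ordinary columns of
the third block to make $\Pi_{23}=I$. Applying~\eqref{face} with $(p,p')=(1,2)$,
$(1,3)$, $(1,4)$, $(2,3)$, $(2,4)$ shows in turn that $\Pi_{24}$, $\Pi_{34}$,
$\Pi_{42}$, $\Pi_{33}$, $\Pi_{43}$ equal $I$. Hence $R=R_0$, and
Theorem~\ref{main} is proved.\qed

\section{Conclusion and outlook}

The search in order 15 can be avoided for two reasons. The loss is additive and
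monotone, so that a bound on the whole Gram matrix becomes a bound on each small
connected piece. Also, the graphs of least loss have many equal components, and
the comparison between rows and columns rules out most of these. In particular,
the three candidates that are shown not to decompose in~\cite{Or} have graphs
$5K_3$, $4K_3+K_2+K_1$ and $K_6+K_3+3K_2$. All three fall to the argument of
Lemmas~\ref{repeat}--\ref{edges}.

A loss can be defined in the same way in any order congruent to $3$ modulo $4$.
We have not determined how long the list of components would be in order 19,
where the known proof~\cite{BOOZ} uses a much larger search.

\end{document}
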